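# Two impurities in a bosonic Mott insulator: eighth-power binding and a threshold in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the binding of two mobile bosonic impurities in a Bose–Hubbard Mott insulator, with error bounds that do not depend on the lattice size. For any gapped bath and weak boson-impurity coupling $U_{BI}$, we prove that the binding energy is that of two particles with an on-site attraction of order $U_{BI}^4$. The second and third orders cancel exactly. In one dimension the binding energy is therefore proportional to $U_{BI}^8$ and the dimer size to $U_{BI}^{-4}$. In two dimensions the binding energy is exponentially small in $U_{BI}^{-4}$, and in three dimensions there is no binding. Deep in the insulator we obtain the attraction in closed form for $|U_{BI}|<U_{BB}/2$, where $U_{BB}$ is the boson-boson repulsion. In this range, a deeper one-dimensional insulator produces a larger dimer.

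## 1. Introduction

Two impurities in a Bose gas attract each other through the medium and can form a bipolaron [1,2]. In a one-dimensional gas at weak coupling, the induced potential is quadratic in the coupling and has a non-zero integral [3,4]. The resulting binding energy is of fourth order.

In an optical lattice the bath can also be a Mott insulator (MI). Single impurities have been followed across the superfluid (SF) to MI transition [5–7], and their dressing collapses as the compressibility vanishes [6]. Pairs have been studied variationally [8], with the density-matrix renormalization group for fermionic impurities [9], in few-site systems [10], and in a two-dimensional lattice condensate [11].

Yordanov and Isaule [12] diagonalized rings of up to eleven sites. At strong boson-impurity repulsion they found tightly bound dimers in an insulating bath and shallower ones in a superfluid. Isaule, Rojo-Francàs and Juliá-Díaz [13] placed the onset of tight dimers near $U_{BI}=U_{BB}/2$. Below it they found a plateau of almost zero binding energy, which they interpreted as unbound impurities. Small rings cannot decide what happens on this plateau in a large lattice.

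Here we solve that problem in every dimension, without an occupation cutoff. At weak coupling the only assumption is that the bath is gapped. Deep in the insulator no assumption is needed, and the result covers the plateau up to any fixed distance from its edge. We find that the tight binding of Ref. [12] is specific to strong coupling. Below $U_{BB}/2$, a deep one-dimensional insulator binds the impurities into a very large dimer, and a three-dimensional one does not bind them.

The proofs use several known ideas. We dress the impurities with Haag–Ruelle creation operators, as was done for gapped spin systems in Refs. [14,15]. We apply Lieb–Robinson bounds [16] after truncating the occupations, following Refs. [17,18]. The weak binding produced by a potential of zero mean goes back to Simon [19].

Section 2 defines the model and section 3 treats one impurity. Section 4 states and proves the results for two impurities, and section 5 concludes. Three technical lemmas are proved in the appendices.

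## 2. Model

### 2.1. Hamiltonian

We use a periodic $d$-dimensional cubic lattice of side $M\ge3$, with $V=M^d$ sites and graph distance $|x-y|$. The Hamiltonian is

$$
H=-\sum_{\sigma=B,I}t_\sigma\sum_{\langle xy\rangle}\big(a^\dagger_{x,\sigma}a_{y,\sigma}+\text{h.c.}\big)+\frac{U}{2}\sum_x n_x(n_x-1)+g\sum_x n_x\,n_{x,I}. \tag{1}
$$

Here $n_x=b_x^\dagger b_x$ with $b_x=a_{x,B}$. The parameters $t_B$, $t_I$ and $U=U_{BB}$ are positive, and $g=U_{BI}$ has either sign. The bath contains $N=\nu V$ bosons, with $\nu$ a positive integer. If $E_k$ is the ground-state energy with $k$ impurities, the bipolaron energy is

$$
E_{bp}=E_2-2E_1+E_0 .
$$

We say that the impurities bind if $E_{bp}$ stays below a negative constant as $M\to\infty$.

### 2.2. Insulating baths

Let $H_B$ be the bath Hamiltonian, $H_B^{\rm hop}$ its hopping part, and $E(k)$ its ground-state energy with $k$ bosons. By an MI we mean a bath with the following property.

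**(G)** In the sector with $N$ bosons, $H_B$ has a gap of at least $\Delta>0$, independently of $M$.

Property (G) holds at small hopping by Theorem 1 of Yarotsky [20]. That theorem concerns a classical lattice Hamiltonian with a unique gapped product ground state, where the sites may be infinite-dimensional. It states that a sufficiently small, translation-invariant, finite-range, relatively form-bounded perturbation leaves a unique ground state with a volume-independent gap. Its proof gives a gap that depends only on the relative bound.

We apply it to $H_B-\mu\sum_x n_x$ with fixed $\mu\in(U(\nu-1),U\nu)$. By continuity from $t_B=0$, the ground state has $N$ bosons. Hence (G) holds uniformly for all small $t_B/U$, and

$$
E(N+k)\ge E_0+\mu k\qquad\text{for all }k\ge -N. \tag{2}
$$

### 2.3. Notation

In the proofs we set $U=1$ and treat two cases together.

- **Case W (weak coupling).** The hoppings are fixed, (G) holds, and $|g|\le g_0$ with $g_0$ small.
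- **Case D (deep insulator).** We fix $0<\delta<1/4$, take $t_B=t_I=t$ small, and let $|g|\le\frac12-\delta$.

Constants $c,C$ and the symbol $O(\cdot)$ are uniform in $M$ and $g$, and in case D also in $t$. We write $O(|r|^{-\infty})$ for a quantity bounded by $C_k(1+|r|)^{-k}$ for every $k$.

Let $\psi_0$ be the normalized positive ground state of the bath, and define

$$
K=H_B-E_0,\qquad \mathcal N=K+1,\qquad v_x=n_x-\nu,\qquad P=|\psi_0\rangle\langle\psi_0|,\qquad Q=1-P .
$$

A state with $k$ impurities is a function of their positions with values in the bath space. After subtracting constants, the Hamiltonian is

$$
h_k=K+\sum_{i=1}^k\big(T_i+g\,v_{x_i}\big),
$$

where $T\ge0$ is the impurity hopping, with dispersion $\epsilon_q=2t_I\sum_{i=1}^d(1-\cos q_i)$.

By the Perron–Frobenius theorem, the ground state of $h_k$ is positive, translation invariant and symmetric under exchange. We may therefore use unsymmetrized trial states. If $e_k$ is its energy, then $E_{bp}=e_2-2e_1$. Inner products of translation-invariant states are divided by $V$.

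For a real multiplication operator $u$ and self-adjoint $A$ we often use

$$
\langle u\Psi|A|u\Psi\rangle=\mathrm{Re}\,\langle u^2\Psi|A\Psi\rangle+\tfrac12\langle\Psi|[u,[A,u]]|\Psi\rangle. \tag{3}
$$

The unbounded occupations are controlled by the following lemma, proved in Appendix A.

**Lemma 1.** *If $X$ is a product of $j\ge1$ operators of the form $b_z^\dagger b_{z'}$, then $\|X\phi\|\le C_j\|\mathcal N^{j-1/2}\phi\|$. For $k=1,2$ and all $m$ and real $s$,*

$$
\|\mathcal N\phi\|\le C(\|h_k\phi\|+\|\phi\|),\qquad \|\mathcal N^me^{ish_k}\phi\|\le C_m\|\mathcal N^m\phi\| .
$$

## 3. One impurity

### 3.1. Gap to bath excitations

We first show that there is a constant $\Delta_*>0$ such that

$$
Qh_kQ\ge\Delta_*Q,\qquad k=1,2. \tag{4}
$$

The argument does not use the impurity hopping, so it also applies to static impurities.

In case W, Lemma 1 gives $\pm v_z\le C\mathcal N$, and (4) follows from (G).

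In case D, let $H_{\setminus z}$ be $H_B$ without the terms that involve site $z$. Trial states with exactly $\nu$ bosons at $z$ show that $H_{\setminus z}\ge E(N-v_z)-\nu(\nu-1)/2$. Using (2), and Lemma 1 for the hopping terms at $z$, we get

$$
K\ge\tfrac12v_z^2+(\nu-\tfrac12-\mu)v_z-Ct\,\mathcal N .
$$

Since $v_z$ is an integer, $v_z^2\ge|v_z|$. The choices $\mu=\nu-\delta$ and $\mu=\nu-1+\delta$ then give $\pm(1-\delta)v_z\le K+Ct\mathcal N$. Consequently

$$
K+\sum_z\theta_zv_z\ge\delta K-Ct\,\mathcal N\qquad\text{whenever }\sum_z|\theta_z|\le1-2\delta, \tag{5}
$$

which implies (4) for small $t$.

### 3.2. Polaron state

On translation-invariant one-impurity states, the range of $P$ is spanned by $\Omega_1(x)=\psi_0$. Since $\langle\Omega_1|h_1|\Omega_1\rangle=0$, we have $e_1\le0$. By (4) and the min-max principle, all other eigenvalues in this sector are at least $\Delta_*$.

The coupling is relatively bounded by Lemma 1. Analytic perturbation theory therefore gives uniform bounds on all $g$-derivatives of $e_1$, and $e_1=O(g^2)$.

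Fix a real smooth function $\chi$ with compact support in $(-\Delta_*,\Delta_*)$ and equal to one on $[-\Delta_*/2,\Delta_*/2]$. Then

$$
\psi_1=\chi(h_1-e_1)\,\Omega_1
$$

is an exact, unnormalized ground state of $h_1$.

## 4. Two impurities

### 4.1. Binding energies

Two particles with an on-site attraction $\gamma\ge0$ have the relative Hamiltonian $2T-\gamma\delta_{r,0}$. Its lowest eigenvalue $\lambda(\gamma)$ is concave and strictly decreasing, with $\lambda(0)=0$. When $E_{bp}<0$, we define the *induced attraction* $\gamma_{\rm eff}$ by $\lambda(\gamma_{\rm eff})=E_{bp}$, that is,

$$
\frac1{\gamma_{\rm eff}}=\frac1V\sum_q\frac1{2\epsilon_q-E_{bp}}. \tag{6}
$$

**Theorem 1 (any Mott insulator).** *Assume (G). There are constants $g_0,c,C>0$, independent of $M$, and numbers $\beta_M\in[c,C]$, independent of $g$, with the following property. For all $M$ and $0<|g|\le g_0$, we have $E_{bp}<0$ and*

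$$
|\gamma_{\rm eff}-\beta_Mg^4|\le C|g|^5 .
$$

**Theorem 2 (deep Mott insulator).** *Let $t_B=t_I=t$ and $0<\delta<1/4$. There are constants $\tau_0,C>0$, depending only on $d,\nu,\delta$, with the following property. For all $M$, $t/U\le\tau_0$ and $0<|g|\le(\frac12-\delta)U$, we have $E_{bp}<0$ and*

$$
\Big|\frac{\gamma_{\rm eff}}{\gamma_0}-1\Big|\le C\sqrt{\frac tU},\qquad
\gamma_0=\frac{48\,d\,\nu(\nu+1)\,t^2g^4}{U(U^2-g^2)(U^2-4g^2)}. \tag{7}
$$

*For $U/2<|g|\le(1-2\delta)U$ we have instead $E_{bp}\le U-2|g|+Ct$.*

Letting $g\to0$ in (7) gives $\beta_M=48d\nu(\nu+1)t^2U^{-5}[1+O(\sqrt{t/U})]$.

From now on, $(\gamma,\alpha)$ denotes $(\beta_Mg^4,|g|)$ in case W and $(\gamma_0,\sqrt{t/U})$ in case D.

**Corollary.** *In either case,*

$$
\begin{aligned}
d=1:&\qquad E_{bp}=-\frac{\gamma^2}{8t_I}\,[1+O(\alpha)],\\
d=2:&\qquad \ln\frac{t_I}{|E_{bp}|}=\frac{8\pi t_I}{\gamma}\,[1+O(\alpha)],\\
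d\ge3:&\qquad E_{bp}=-\frac{\gamma}{V}\,[1+O(\alpha)].
\end{aligned}
$$

*The first two lines hold once $M$ exceeds a size that depends on the couplings. The third holds for all $M$.*

*Proof.* As $M\to\infty$, the right side of (6) tends to $[(4t_I-E_{bp})^2-16t_I^2]^{-1/2}$ for $d=1$. For $d=2$ it tends to $(8\pi t_I)^{-1}\ln(t_I/|E_{bp}|)+O(1/t_I)$. For $d\ge3$, the terms with $q\ne0$ add up to $O(1/t_I)$ for all $M$. In both cases $\gamma/t_I=O(\alpha)$. ∎

In a chain the binding energy is thus of eighth order in $g$. The usual treatment of a compressible bath gives the fourth order [3,4], a result we do not rederive. By that comparison, the insulator binds more weakly than the superfluid at small $g$.

For $d\ge3$ there is no binding in either case. By the last statement of Theorem 2, the onset of binding tends to $|g|=U/2$ as $t/U\to0$. This is the value found for static atoms in Ref. [13].

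The theorems also describe finite rings. For $d=1$, equation (6) is equivalent to

$$
E_{bp}=-4t_I(\cosh\kappa-1),\qquad 4t_I\sinh\kappa\,\tanh(\kappa M/2)=\gamma_{\rm eff}.
$$

For $M\ll t_I/\gamma$ this gives $E_{bp}\simeq-\gamma/M$. An extrapolation from such rings sees only this decaying term and misses the dimer.

### 4.2. Induced potential

Put $A=h_2-2e_1$, so that $E_{bp}$ is the lowest eigenvalue of $A$. Let $A_0$ be $A$ at $g=0$. With $\Omega(x,y)=\psi_0$ and $\Phi(x,y)=\psi_1(y)$, define the dressed pair state and its residual by

$$
\Psi_0=\chi(A)\Phi,\qquad D=-A\Psi_0 .
$$

Both are real and invariant under translations and inversion. We write $\Psi_0(r)=\Psi_0(r,0)$, and similarly for $D$. The induced potential is $-w$, where

$$
w(r)=\langle\Psi_0(r)|D(r)\rangle=w(-r).
$$

The next lemma, proved in Appendix B, shows that this potential has short range.

**Lemma 2.** *For each $j\ge0$, $\|\partial_g^j\Psi_0(r)\|\le C_j$ and $\|\partial_g^jD(r)\|=O(|r|^{-\infty})$.*

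At $g=0$ we have $\Psi_0=\Omega$ and $D=0$. The equation for $\psi_1$ gives $D=-\chi(A)(gv_x-e_1)\Phi$. The term linear in $g$ is $-\chi(A_0)v_x\Omega$. It vanishes because $v_x\Omega$ lies in the range of $Q$, where $A_0\ge\Delta_*$.

Next, choose a smooth $\tilde\chi$ supported in $(-\Delta_*,\Delta_*)$ and equal to one on the support of $\chi$. Then $D=\tilde\chi(A)D$, so the quadratic term of $D$ lies in the range of $P$. Lemma 2 and Taylor's theorem now give

$$
\begin{aligned}
D(r)&=g^2w_2(r)\psi_0+O(|g|^3|r|^{-\infty}),\\
w(r)&=g^2w_2(r)+g^3w_3(r)+g^4w_4(r)+O(|g|^5|r|^{-\infty}),
\end{aligned} \tag{8}
$$

with each $w_i(r)=O(|r|^{-\infty})$.

In case D the potential can be computed. Let $f(\theta)=2\nu(\nu+1)t^2\theta^2/(1-\theta^2)$, and define

$$
w_s(0)=2d\,[f(2g)-2f(g)],\qquad w_s(r)=-2f(g)\ \text{ for }|r|=1,
$$

with $w_s=0$ elsewhere. The on-site attraction is almost cancelled by the nearest-neighbor repulsion:

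$$
\sum_rw_s(r)=2d\,[f(2g)-4f(g)]=\gamma_0 .
$$

**Lemma 3.** *In case D, $\|\Psi_0(r)-\psi_0\|=O(t^{1/2})$. For each $j\ge0$,*

$$
\|\partial_g^jQD(r)\|=O(t^{3/2}|r|^{-\infty}),\qquad \partial_g^j(w-w_s)(r)=O(t^{5/2}|r|^{-\infty}).
$$

Appendix C proves this lemma and the last statement of Theorem 2.

### 4.3. Cancellation of the second and third orders

We now show that $w_2$ and $w_3$ sum to zero in any MI. In the expansions in $g$ of this subsection, $M$ is fixed and the remainders may depend on it.

Suppose that a translation-invariant state satisfies $\Psi=\Omega+O(g)$ and $A\Psi=-g^2D_2+O(g^3)$. Since $\|\Omega\|^2=V$, second-order perturbation theory about $\Psi$ gives

$$
VE_{bp}=[1+O(g)]\langle\Psi|A|\Psi\rangle-g^4\langle D_2|A_0^{-1}|D_2\rangle+O(g^5), \tag{9}
$$

where $A_0^{-1}$ is the inverse on the complement of $\Omega$. We apply (9) to two different states.

**A product state.** In the occupation basis, write $\psi_1(x,\mathbf n)=F_x(\mathbf n)\psi_0(\mathbf n)$ and set $\Psi^*(x,y)=F_xF_y\psi_0$. Define

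$$
J(\mathbf n,\mathbf n')=-\langle\mathbf n|H_B^{\rm hop}|\mathbf n'\rangle\ge0,\qquad \delta F_x=F_x(\mathbf n')-F_x(\mathbf n).
$$

For any function $G$ of the occupations, $(KG\psi_0)(\mathbf n)=-\sum_{\mathbf n'}J\psi_0(\mathbf n')\,\delta G$. The discrete product rule and the equation for $\psi_1$ then give

$$
(A\Psi^*)(x,y,\mathbf n)=-\sum_{\mathbf n'}J\psi_0(\mathbf n')\,\delta F_x\,\delta F_y ,
$$

and hence

$$
\langle\Psi^*|A|\Psi^*\rangle=-\frac1V\sum_{\mathbf n,\mathbf n'}J\psi_0(\mathbf n)\psi_0(\mathbf n')\Big(\sum_xF_x\,\delta F_x\Big)^2. \tag{10}
$$

The sign of (10) is a variational counterpart of the Hölder inequality between Lyapunov exponents in the parabolic Anderson model [21].

To first order, $\psi_1=\Omega_1+g\xi$ with $\xi=-(K+T)^{-1}v\Omega_1$. Particle conservation, $\sum_xv_x=0$, implies $\sum_x\xi(x)=0$. The bracket in (10) is therefore $O(g^2)$, and (9) gives

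$$
E_{bp}=-\beta_Mg^4/V+O(g^5). \tag{11}
$$

This defines $\beta_M$ as a sum of two non-negative terms.

To bound $\beta_M$ from below, keep only the $P$-component of $D_2$. It equals $w^*(r)\psi_0$, where $w^*(r)=2\langle\xi(r)|K|\xi(0)\rangle$ sums to zero. Since $2T\le8dt_I$,

$$
\beta_M\ge\frac{w^*(0)^2}{8dt_I}.
$$

The $f$-sum rule, the Cauchy–Schwarz inequality and Lemma 1 give

$$
-\frac{\langle H_B^{\rm hop}\rangle}{V}=\langle v\Omega_1|K|v\Omega_1\rangle=-\langle(K+T)v\Omega_1|K|\xi\rangle\le C\,w^*(0)^{1/2}.
$$

The left side is bounded below uniformly in $M$. Indeed, the bath interaction energy is at least $V\nu(\nu-1)/2$ by convexity. A product of two-site ground states on disjoint bonds, with $\nu$ bosons on any remaining site, gives $E_0\le V\nu(\nu-1)/2-cV$. Thus $\beta_M\ge c>0$ in case W.

**The dressed state.** Let $\mathcal E(u)=\langle u|2T|u\rangle$ for functions of $r$. Let $\zeta$ be the mean-zero solution of $2T\zeta=w_2-V^{-1}\sum_rw_2$. Applying (9) to $\Psi_0$ gives

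$$
-VE_{bp}=[1+O(g)]\sum_rw(r)+g^4\mathcal E(\zeta)+O(g^5).
$$

Comparison with (11) yields, for every $M$,

$$
\sum_rw_2=\sum_rw_3=0,\qquad \beta_M=\sum_rw_4+\mathcal E(\zeta). \tag{12}
$$

Because $w_2$ is even, rapidly decaying and of zero sum, its Fourier transform is $O(q^2)$. In case W the Fourier transform of $\zeta$ is therefore bounded. It follows that $\|\zeta\|$, $\mathcal E(\zeta)$ and $\beta_M$ are bounded uniformly in $M$.

### 4.4. Reduction to a contact interaction

All estimates are again uniform in $M$. In both cases $\|\Psi_0(r)-\psi_0\|=O(\alpha)$. Every real translation-invariant state therefore has a unique decomposition

$$
\Psi=u(x-y)\,\Psi_0+\Xi,\qquad P\Xi=0 .
$$

It satisfies $\|\Psi\|\ge(1-C\alpha)\|u\|$, and $\|u\Psi_0\|=[1+O(\alpha)]\|u\|$.

Only the impurity hopping fails to commute with $u$. Identity (3) gives

$$
\langle u\Psi_0|A|u\Psi_0\rangle=[1+O(\alpha)]\,\mathcal E(u)-\sum_rwu^2. \tag{13}
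$$

For the cross term, write $Au\Psi_0=-uD+[A,u]\Psi_0$ and put $\rho(r)=\|QD(r)\|$. Since $Q\Psi_0(r)=O(\alpha)$,

$$
\|QAu\Psi_0\|\le\|\rho u\|+C\alpha\,\mathcal E(u)^{1/2}.
$$

By (4) and $e_1\le0$, we also have $\langle\Xi|A|\Xi\rangle\ge\Delta_*\|\Xi\|^2$. Completing the square gives

$$
\langle\Psi|A|\Psi\rangle\ge(1-C\alpha)\,\mathcal E(u)-\sum_r(w+C\rho^2)u^2+\tfrac12\Delta_*\|\Xi\|^2. \tag{14}
$$

Put $u_0=u(0)$. The Cauchy–Schwarz inequality along a shortest path gives $|u(r)-u_0|^2\le|r|\,\mathcal E(u)/(2t_I)$. We use this to expand $u$ about $u_0$ in the potential terms.

**Case W.** By (8) and (12),

$$
\sum_rwu^2=g^4u_0^2\sum_rw_4+2g^2u_0\langle\zeta|2T|u\rangle+O\big(|g|^5u_0^2+|g|^3|u_0|\mathcal E(u)^{1/2}+g^2\mathcal E(u)\big).
$$

Also $\sum_r\rho^2u^2\le Cg^6(u_0^2+\mathcal E(u))$. Set $\tilde u=u-g^2u_0\zeta$. Then (12) gives

$$
\mathcal E(u)-\sum_rwu^2=\mathcal E(\tilde u)-\beta_Mg^4u_0^2+O(\alpha)\big[\mathcal E(\tilde u)+g^4u_0^2\big].
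$$

The map $u\mapsto\tilde u$ is the identity up to $O(g^2)$, and $\tilde u(0)=[1+O(g^2)]u_0$.

**Case D.** Both $QD$ and $w-w_s$ vanish to first order in $g$. By (12), $\sum_r(w-w_s)$ vanishes to third order. Lemma 3 and Taylor's theorem give

$$
\rho=O(g^2t^{3/2}|r|^{-\infty}),\qquad w=O(g^2t^2|r|^{-\infty}),\qquad \sum_rw=\gamma_0+O(g^4t^{5/2}).
$$

Hence

$$
\sum_rwu^2=\gamma_0u_0^2+O\big(g^4t^{5/2}u_0^2+g^2t^{3/2}|u_0|\mathcal E(u)^{1/2}+t\,\mathcal E(u)\big).
$$

Since $\gamma_0\ge cg^4t^2$, this error is $O(\alpha)[\mathcal E(u)+\gamma_0u_0^2]$. The same bound holds for $\sum_r\rho^2u^2$. In this case we set $\tilde u=u$.

**End of the proof of Theorems 1 and 2.** In both cases, (13) and (14) become

$$
\langle u\Psi_0|A|u\Psi_0\rangle\le(1+C\alpha)\,\mathcal E(\tilde u)-(1-C\alpha)\,\gamma\,\tilde u(0)^2, \tag{15}
$$

$$
\langle\Psi|A|\Psi\rangle\ge(1-C\alpha)\,\mathcal E(\tilde u)-(1+C\alpha)\,\gamma\,\tilde u(0)^2+\tfrac12\Delta_*\|\Xi\|^2. \tag{16}
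$$

The variational principle bounds $E_{bp}$ on both sides by expressions of the form $[1+O(\alpha)]\,\lambda([1+O(\alpha)]\gamma)$. Concavity gives $\lambda(p\gamma)\le p\lambda(\gamma)$ for $p\ge1$, and the reverse inequality for $p\le1$. The prefactors can thus be absorbed into the argument:

$$
\lambda\big((1+C\alpha)\gamma\big)\le E_{bp}\le\lambda\big((1-C\alpha)\gamma\big)<0 .
$$

This says that $\gamma_{\rm eff}=[1+O(\alpha)]\gamma$. ∎

### 4.5. Di-impurity sizes

Let $\langle r_{bp}\rangle$ be the mean distance between the impurities in the ground state, in lattice units.

**Theorem 3.** *In cases W and D, for $d=1$ and $M$ large enough,*

$$
\langle r_{bp}\rangle=\frac{2t_I}{\gamma}\,\big[1+O(\alpha^{1/2})\big].
$$

*Proof.* Let $\Psi$ be the normalized ground state. The state $|r|\Psi$ has $u_0=0$, so (16) gives it a non-negative expectation of $A$. Identity (3) bounds its expectation of $A-E_{bp}$ by $2t_I$. Therefore

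$$
\big\||r|\Psi\big\|^2\le\frac{2t_I}{|E_{bp}|}\le C\Big(\frac{t_I}{\gamma}\Big)^2. \tag{17}
$$

The first two terms on the right of (16) form a multiple of the contact Hamiltonian with strength $\gamma'=[1+O(\alpha)]\gamma$. This operator has exactly one negative eigenvalue $\lambda'$, with normalized eigenvector $u_*$. Thus

$$
E_{bp}\ge(1-C\alpha)\,\lambda'\,|\langle u_*|\tilde u\rangle|^2+\tfrac12\Delta_*\|\Xi\|^2 .
$$

We know that $E_{bp}=[1+O(\alpha)]\lambda'$ and $\|\tilde u\|\le1+C\alpha$. It follows that $|\langle u_*|\tilde u\rangle|^2\ge1-C\alpha$ and $\|\Xi\|^2\le C\alpha$. With a suitable sign for $u_*$, we obtain $\|\Psi-u_*\psi_0\|=O(\alpha^{1/2})$.

As $M\to\infty$, $u_*\propto e^{-\kappa|r|}$ with $\sinh\kappa=\gamma'/(4t_I)$. Its mean distance is $1/\sinh2\kappa=(2t_I/\gamma)[1+O(\alpha)]$. By (17), the mean distances in the two states differ by at most

$$
\|\Psi-u_*\psi_0\|\,\big(\big\||r|\Psi\big\|+\big\||r|u_*\big\|\big)=O(\alpha^{1/2})\,t_I/\gamma .\qquad∎
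$$

For the setting of Refs. [12,13], with $d=\nu=1$ and equal hoppings, the leading terms in the deep insulator are

$$
E_{bp}\simeq-\frac{1152\,t^3g^8}{U^2(U^2-g^2)^2(U^2-4g^2)^2},\qquad
\langle r_{bp}\rangle\simeq\frac{U(U^2-g^2)(U^2-4g^2)}{48\,t\,g^4}.
$$

At fixed $|g|/U<1/2$, the dimer size grows in proportion to $U/t$. For $U=8t$ and $g=2t$, the formula gives 30 sites, well beyond the rings used in those works. This number is only indicative, because we have not evaluated the constants in Theorem 2.

## 5. Conclusions

We have determined the binding energy of two weakly coupled impurities in any gapped Bose–Hubbard bath, uniformly in the lattice size. Particle conservation cancels the induced attraction at second and third order. The remaining fourth-order attraction gives eighth-power binding in a chain, exponentially weak binding in a plane, and no binding in three dimensions. In the deep insulator, the closed form (7) resolves the plateau $|U_{BI}|<U_{BB}/2$ seen in exact diagonalization.

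Outside the small-hopping regime, the gap (G) is an assumption, and our constants deteriorate as it closes. We prove nothing about the superfluid or about the immediate neighborhood of $|U_{BI}|=U_{BB}/2$. The crossover from the eighth to the fourth power at the SF to MI transition remains open.

## Appendix A. Occupation bounds

We prove Lemma 1. Adding a boson in the constant orbital gives $E(k+1)\le E(k)+\nu$ for $k<N$. This unsymmetrized trial state is allowed by the Perron–Frobenius theorem. Trial states in which site $z$ is empty then give $H_{\setminus z}\ge E(N-n_z)\ge E_0-\nu n_z$.

Each hopping term at $z$ is bounded by $t_B(n_z+n_y)$, so

$$
K\ge\tfrac12n_z^2-C\sum_{|y-z|\le1}n_y .
$$

Multiply by $2^{-|z-x|}$ and sum over $z$. The squares absorb the linear terms, leaving $n_x^2\le C\mathcal N$.

This is the case $m=1$ of the bound $\|n_z^m\phi\|\le C_m\|\mathcal N^{m-1/2}\phi\|$. For the induction step, use (3) with $u=n_z^m$:

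$$
\|n_z^{m+1}\phi\|^2\le C\langle n_z^m\phi|\mathcal N|n_z^m\phi\rangle\le C\|n_z^m\phi\|\,\|n_z^m\mathcal N\phi\|+C\sum_{|y-z|\le1}\|(1+n_y)^m\phi\|^2 .
$$

The right side is at most $C\|\mathcal N^{m+1/2}\phi\|^2$.

A product $X$ of $j$ factors shifts the occupations by a fixed amount. Its coefficient is at most $C_j\sum_z(1+n_z)^j$, summed over the sites involved. This proves the first claim.

The $j$-fold commutator of $K$ with $n_z$ is a sum of boundedly many such products, each with at most $j+1$ factors. Commuting $v_z$ through $\mathcal N^m$ therefore gives $\|\mathcal N^mv_z\phi\|\le C_m\|\mathcal N^{m+1/2}\phi\|$. Since $T$ is bounded and commutes with $\mathcal N$,

$$
\|\mathcal N^m(h_k-\mathcal N)\phi\|\le\tfrac12\|\mathcal N^{m+1}\phi\|+C_m\|\phi\| .
$$

By induction, $\|\mathcal N^m\phi\|$ is uniformly equivalent to $\sum_{j\le m}\|h_k^j\phi\|$. The latter is conserved by $e^{ish_k}$, which proves the remaining claims. ∎

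## Appendix B. Range of the induced potential

We prove Lemma 2. Attach two two-level systems to each site, with raising operators $c^\dagger_{1,x}$ and $c^\dagger_{2,x}$, one for each impurity. Let $\mathsf H$ be the nearest-neighbor Hamiltonian that reduces to $K$, $h_1$ and $h_2$ in the corresponding sectors. Write $\tau_s(X)=e^{is\mathsf H}Xe^{-is\mathsf H}$.

**Step 1: a commutator bound.** For $R=|x-y|$ and $|s|\le R^{1/4}$, we claim that

$$
\big\|[\tau_s(c^\dagger_{1,x}),c^\dagger_{2,y}]\psi_0\big\|=O(R^{-\infty}). \tag{B1}
$$

Let $S$ be the ball of radius $R/2$ about $x$. On each bond $\langle zz'\rangle$ that touches $S$, multiply the bath hopping by the projector onto $n_z+n_{z'}\le R^{1/2}$, which commutes with it. Call the resulting Hamiltonian $\tilde{\mathsf H}$. By Lemma 1, for every $m$,

$$
\|(\mathsf H-\tilde{\mathsf H})\phi\|\le C_mR^{d-(m-1)/2}\|\mathcal N^m\phi\| .
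$$

Replace the exponentials in (B1) one at a time, from left to right, by those of $\tilde{\mathsf H}$. In Duhamel's formula, $\mathsf H-\tilde{\mathsf H}$ then acts only on vectors obtained from $\psi_0$ by creation operators and exact evolutions. These have bounded $\mathcal N$-moments by Lemma 1, so the total error is $O(R^{-\infty})$.

We now use Theorem 2.1 of Ref. [16]. For arbitrary self-adjoint on-site terms and nearest-neighbor terms of norm at most $J_0$, it gives

$$
\|[\tau_s(X),Y]\|\le C\|X\|\|Y\|\,e^{CJ_0|s|-\mathrm{dist}(X,Y)}
$$

for bounded $X,Y$ supported on at most two sites each. On the bonds that touch $S$ we have $J_0\le CR^{1/2}$.

Removing the bonds across the boundary of $S$ therefore changes the evolved $c^\dagger_{1,x}$ by at most $CR^{d+1}e^{CR^{3/4}-R/2}$ in norm. After their removal, the evolved operator is supported in $S$ and commutes with $c^\dagger_{2,y}$. This proves (B1).

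**Step 2: the residual is a commutator.** Put $\chi_1(\lambda)=\lambda\chi(\lambda)$. Write $\chi(\lambda)=\int\hat\chi(s)e^{is\lambda}ds$, and likewise for $\chi_1$. Define

$$
X_x=\int\hat\chi_1(s)e^{-ise_1}\tau_s(c^\dagger_{1,x})\,ds,\qquad
Y_y=\int\hat\chi(s)e^{-ise_1}\tau_s(c^\dagger_{2,y})\,ds .
$$

Since $\mathsf H\psi_0=0$ and $\mathsf H\psi_1=e_1\psi_1$,

$$
\sum_yY_y\psi_0=\psi_1,\qquad \sum_xX_x\psi_0=\chi_1(h_1-e_1)\Omega_1=0,\qquad \sum_xX_x\psi_1=A\Psi_0 .
$$

Hence

$$
D=-\sum_{x',y'}[X_{x'},Y_{y'}]\psi_0. \tag{B2}
$$

By (B1) and the rapid decay of $\hat\chi$ and $\hat\chi_1$, each term has norm $O(|x'-y'|^{-\infty})$.

The impurities also move at finite speed. Conjugating $\mathsf H$ by $e^{|x_i-z|}$ changes it by a bounded operator. The amplitude for impurity $i$ to travel a distance $L$ in a total time $s$ is therefore at most $e^{C|s|-L}$, and it is always at most one.

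After the time integrals, the $(x,y)$ component of each term in (B2) is thus also $O((|x-x'|+|y-y'|)^{-\infty})$. Taking the geometric mean of the two bounds and summing gives $\|D(r)\|=O(|r|^{-\infty})$. The same finite-speed bound shows that the kernels of $\chi(A)$ and $\chi_1(A)$ decay rapidly in the impurity positions.

**Step 3: derivatives.** For bounded complex $z$, Lemma 1 gives $\|(v_x+v_y)(A-z)^{-1}\|\le C/|\mathrm{Im}\,z|$. The Helffer–Sjöstrand formula then bounds all $g$-derivatives of $\chi(A)$ and $\chi_1(A)$ uniformly in norm. The same holds for $\chi(h_1-e_1)$.

On the interval of couplings we use the Landau–Kolmogorov inequality, valid for $0<j<n$:

$$
\sup\|G^{(j)}\|\le C\big(\sup\|G\|\big)^{1-j/n}\big(\sup\|G\|+\sup\|G^{(n)}\|\big)^{j/n}. \tag{B3}
$$

Consider the sum

$$
\Psi_0=\sum_{x',y'}\chi(A)\,c^\dagger_{1,x'}\,\chi(h_1-e_1)\,c^\dagger_{2,y'}\psi_0 .
$$

The $(x,y)$ component of each term has bounded $g$-derivatives and decays rapidly in $|x-x'|+|y-y'|$. By (B3), its derivatives decay rapidly too. Summing over $x',y'$ bounds all derivatives of $\Psi_0(r)$.

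The same argument with $\chi_1(A)$ bounds all derivatives of $D(r)$. A second use of (B3), together with Step 2, gives $\|\partial_g^jD(r)\|=O(|r|^{-\infty})$. ∎

## Appendix C. The deep insulator

We prove Lemma 3 and the last statement of Theorem 2.

**Local structure of the bath.** We have $Kv_z\psi_0=[H_B^{\rm hop},v_z]\psi_0$ and $Pv_z\psi_0=0$. Property (G) and Lemma 1 give $\|\mathcal N^mv_z\psi_0\|=O(t)$ for every $m$. The projector onto $n_z\ne\nu$ is bounded by $|v_z|$. Up to $O(t)$, a fixed product of operators $b^\dagger_zb_{z'}$ therefore acts on $\psi_0$ as if each site involved held exactly $\nu$ bosons.

Let $\Theta=\sum_z\theta_zv_z$ be the potential of one or two static impurities. For an ordered pair of neighbors $\ell=(z,z')$, put

$$
\varphi_\ell=\frac{b_z^\dagger b_{z'}\psi_0}{\sqrt{\nu(\nu+1)}},\qquad \theta_\ell=\theta_z-\theta_{z'} .
$$

Up to errors $O(t)$, the $\varphi_\ell$ are orthonormal and orthogonal to $\psi_0$, and they satisfy

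$$
K\varphi_\ell=\varphi_\ell,\qquad \Theta\varphi_\ell=\theta_\ell\varphi_\ell. \tag{C1}
$$

The commutator with the hopping gives exactly $K\Theta\psi_0=t\sqrt{\nu(\nu+1)}\sum_\ell\theta_\ell\varphi_\ell$. Inverting $K$ on the range of $Q$,

$$
\Theta\psi_0=t\sqrt{\nu(\nu+1)}\sum_\ell\theta_\ell\varphi_\ell+O(t^2).
$$

Using (C1) and the static version of (4), we obtain

$$
\langle\Theta\psi_0|[Q(K+\Theta)Q]^{-1}|\Theta\psi_0\rangle=\sigma+O(t^3), \tag{C2}
$$

where

$$
\sigma=\nu(\nu+1)t^2\sum_\ell\frac{\theta_\ell^2}{1+\theta_\ell}=\sum_{\text{bonds}}f(\theta_\ell).
$$

For one impurity, $\sigma=2df(g)$. For two impurities, counting bonds gives $\sigma=4df(g)+w_s(r)$.

Since $T=O(t)$, eliminating the $Q$-component of the one-impurity equation gives

$$
e_1=-2df(g)+O(t^3),\qquad \psi_1(y)=\psi_0+O(t).
$$

**The two-impurity band.** In operator norm, $PAP$ and $QAP$ are $O(t)$, while $QAQ\ge\Delta_*Q$. By the min-max principle, $\Pi=\chi(A)$ is a spectral projector with the same rank as $P$, and $A\Pi=O(t)$.

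The identity $Q\Pi=(QAQ)^{-1}(QA\Pi-QAP\Pi)$ gives $Q\Pi=O(t)$. Therefore

$$
\Pi-P=O(t),\qquad P\Pi P=P+O(t^2),\qquad QA\Pi=Q\Pi\,A\Pi=O(t^2).
$$

Inserting these bounds into the same identity gives

$$
PA\Pi P=PAP-PAQ\,(QAQ)^{-1}QAP+O(t^3).
$$

Replacing $QAQ$ by $Q(K+\Theta)Q$ costs another $O(t^3)$. By (C2), the operator

$$
B=A\Pi-(T_1+T_2-w_s)P
$$

satisfies $B=O(t^2)$ and $PBP=O(t^3)$.

The operators $\Pi-P$, $B$ and $PBP$ have rapidly decaying kernels, by Appendix B. Such an operator of norm $O(t^m)$ acts on bounded functions of the positions with norm $O(t^{m-\varepsilon})$, for any $\varepsilon>0$. To see this, bound each kernel entry by the smaller of the two available estimates and sum.

Now $P\Phi=Z\Omega$ for a constant $Z=1+O(t)$, and $Q\Phi=O(t)$ pointwise. Since $T_i\Omega=0$,

$$
\Psi_0=\Omega+O(t^{1-\varepsilon}),\qquad D=Zw_s\Omega-B\Phi .
$$

Here $B\Phi=O(t^{2-\varepsilon})$ and $PB\Phi=O(t^{3-\varepsilon})$. Thus, uniformly in $r$ and $g$,

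$$
QD(r)=O(t^{2-\varepsilon}),\qquad w(r)-w_s(r)=O(t^{3-2\varepsilon}).
$$

By Lemma 2 and (B3), the same bounds hold for every $g$-derivative, with an arbitrarily small loss in the exponent. A geometric mean with the decay in Lemma 2 supplies the factor $|r|^{-\infty}$. This proves Lemma 3.

**Above the threshold.** Let $1/2<|g|\le1-2\delta$. Inequality (5) gives $e_1\ge-Ct$. Place both impurities on one site, and put the bath in a state $\varphi_\ell$ with $\theta_\ell=-2|g|$. Relations (C1) hold for any bounded $g$, so $e_2\le1-2|g|+Ct$. Therefore $E_{bp}\le1-2|g|+Ct$. ∎
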